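\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\title[Cohen--Macaulay type of Steinberg and trianguline varieties]{Cohen--Macaulay type and Gorenstein points of Steinberg and trianguline varieties}
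\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the canonical sheaves of the components of the Steinberg variety attached to Grothendieck's simultaneous resolution. These components are local models for the trianguline variety. First, we show that the Cohen--Macaulay type at a dominant crystalline point is exponential in the torus complexity of an associated Schubert variety, with upper and lower bounds that are uniform in the rank. At a very critical point for $\GL_n$ the type is $2^{\Theta(n^2)}$. Hellmann, Hernandez and Schraen computed it for $n=3$, and they expect it to count the overconvergent eigenforms with a classical system of eigenvalues for all $n$. Second, we give a criterion, in terms of Bruhat order and Schubert varieties, for any component to be Gorenstein at a point of its zero section in simply laced type. This decides the Gorenstein property of the trianguline variety at all generic crystalline points.
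\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Steinberg variety and the trianguline variety}
Let $G$ be a connected complex reductive group, $B$ a Borel subgroup and $T\subseteq B$ a maximal torus, with Lie algebras $\fg,\fb,\ft$. Let $W$ be the Weyl group and $w_0$ its longest element. The \emph{Steinberg variety} considered here is
\[
X=\{(g_1B,g_2B,\psi)\in G/B\times G/B\times\fg \mid \psi\in\Ad(g_1)\fb\cap\Ad(g_2)\fb\}.
\]
Its irreducible components $X_w$ are indexed by $W$: the component $X_w$ is the closure of the locus where the two flags are in relative position $w$. It contains the point $x_u=(B,uB,0)$ exactly when $u\le w$ in the Bruhat order. Bezrukavnikov and Riche proved that $X_w$ is Cohen--Macaulay \cite{BR12}. Breuil, Hellmann and Schraen proved that it is normal \cite{BHS19}.

The singularities of $X_w$ are of arithmetic interest. Let $K/\mathbb{Q}_p$ be an extension of degree $d$. The \emph{trianguline variety} $X_{\rm tri}$ is a rigid analytic space of pairs $(r,\underline\delta)$, where $r$ is an $n$-dimensional representation of $\mathrm{Gal}(\overline K/K)$ lifting a fixed residual representation and $\underline\delta$ is a character of $(K^\times)^n$. It is the local counterpart of the eigenvariety of a definite unitary group. Call $x=(r,\underline\delta)$ \emph{generic crystalline} if $r$ is crystalline and $\underline\delta$ is generic and locally algebraic with distinct weights, in the sense of \cite[\S1]{BHS19}. Such a point determines two elements $w_x\le w$ of the Weyl group of $G=\GL_n^d$. The element $w$ records the order of the weights, and $w_x$ records the position of the Hodge flag relative to the triangulation. By \cite[\S1 and \S3.7]{BHS19},
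\begin{equation}\label{eq:model}
\begin{gathered}
\text{the completions of $X_{\rm tri}$ at $x$ and of $X_w$ at $x_{w_x}$}\\
\text{are isomorphic up to formally smooth morphisms.}
\end{gathered}
\end{equation}
Here $X_w$ is taken over the $p$-adic coefficient field. The point $x$ is \emph{dominant} if $w=w_0$, and \emph{very critical} if moreover $w_x=1$.

A dominant point is smooth if and only if $w_0w_x$ is a product of distinct simple reflections \cite{BHS17,BHS19}. Tangent spaces at many other points were computed by Mowlavi \cite{M23}. More recently, Hellmann, Hernandez and Schraen \cite{HHS24} discovered that a different invariant is visible in automorphic forms. This is the \emph{Cohen--Macaulay type}, the minimal number of local generators of the canonical sheaf. For $\GL_3$ they found by computer that $X_{w_0}$ has type $2$ at $x_1$. They proved, for unitary groups in three variables and under Taylor--Wiles hypotheses, that
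\begin{equation}\label{eq:HHS}
\frac{\dim\{\text{overconvergent eigenforms}\}}{\dim\{\text{classical eigenforms}\}}
=\text{the Cohen--Macaulay type of the local model}
\end{equation}
for a generic crystalline system of eigenvalues of dominant weight. They expect the description of patched modules behind \eqref{eq:HHS} to hold in any number of variables \cite[\S1]{HHS24}. This raises two local questions. Where does the trianguline variety fail to be Gorenstein, and how large is its type? To our knowledge neither has been answered for general $n$.

\subsection{The type at dominant points}
For $v\in W$, let $\supp(v)$ be the number of distinct simple reflections in a reduced word of $v$, and put
\[
\kappa(v)=\ell(v)-\supp(v).
\]
By a result of Gao and Hodges \cite[Corollary~1.2]{GH24}, $\kappa(v)$ is the \emph{torus complexity} of the Schubert variety $S_v=\overline{BvB/B}$, that is, the least codimension of a $T$-orbit in it. Our first main result says that this statistic is the logarithm of the type, up to absolute constant factors.

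\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a product of general linear groups, let $u\in W$, and put $v=w_0u$. Then
\[
2^{\,c\,\kappa(v)}\ \le\ \type(X_{w_0},x_u)\ \le\ 81^{\,\kappa(v)}.
\]
Moreover, $X_{w_0}$ is Gorenstein at $x_u$ if and only if it is smooth there.
\end{theorem}

The proof rests on the following explicit estimates. Write $\tau_n=\type(X_{w_0},x_1)$ for $G=\GL_n$.

\begin{theorem}\label{thm:bounds}
\begin{enumerate}
\item For every $G$ and all $u\le w$, we have $\type(X_w,x_u)\le 3^{\ell(w_0)-\ell(u)}$.
\item For $n\ge2$ we have $\tau_n\ge 2^{n-2}$. For every integer $1\le k\le n/4$,
\[
\tau_n\ \ge\ \frac{1}{(k^2+1)^4}\Big(\frac{8n}{729\,k}\Big)^{k^2}.
\]
\end{enumerate}
In particular, $\tau_n=2^{\Theta(n^2)}$.
\end{theorem}

We have not optimized the constants, and we do not obtain an exact formula for $\tau_n$. We also do not prove \eqref{eq:HHS} for $n>3$. Wherever it holds, Theorem~\ref{thm:main} gives the order of magnitude of the logarithm of its left side.

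\subsection{Gorenstein points on arbitrary components}
Our second main result treats all $w$. It separates the Gorenstein property of $X_w$ into that of a Schubert variety and a condition on the Bruhat interval $[u,w]$. Gorenstein Schubert varieties were studied by Woo and Yong \cite{WY06}.

\begin{theorem}\label{thm:gorenstein}
Let $G$ be simply laced and let $u\le w$. Then $X_w$ is Gorenstein at $x_u$ if and only if
\begin{enumerate}
\item the Schubert variety $S_w$ is Gorenstein at $uB$, and
\item every reflection $s_\beta$ with $u\le s_\beta w<w$ satisfies $\ell(s_\beta w)=\ell(w)-1$.
\end{enumerate}
\end{theorem}

Through \eqref{eq:model}, these results apply to the trianguline variety.

\begin{corollary}\label{cor:tri}
Let $x\in X_{\rm tri}$ be generic crystalline, with associated elements $w_x\le w$.
\begin{enumerate}
\item $X_{\rm tri}$ is Gorenstein at $x$ if and only if the two conditions of Theorem~\ref{thm:gorenstein} hold for $u=w_x$.
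\item If $x$ is dominant, then $2^{c\kappa(w_0w_x)}\le\type(X_{\rm tri},x)\le 81^{\kappa(w_0w_x)}$, and $x$ is a Gorenstein point only if it is smooth.
\item If $x$ is very critical and $n\ge3$, then $\type(X_{\rm tri},x)=\tau_n^{\,d}=2^{\Theta(dn^2)}$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} fixes notation and collects standard facts. In Section~\ref{sec:canonical} we identify the canonical sheaf with the ideal of a boundary divisor, compute orders of vanishing along torus-stable curves, and deduce Theorem~\ref{thm:gorenstein}. Section~\ref{sec:type} contains the proofs of Theorems~\ref{thm:bounds} and~\ref{thm:main}. Its main step is to produce many sections of the canonical sheaf from minors of spectral projectors, and to test them on a family that contracts a copy of $\GL_k$ to a point.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weyl groups and Schubert varieties}
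Let $\Phi^+$ be the set of positive roots, $U$ the unipotent radical of $B$, and $\fn$ its Lie algebra. The opposite subgroups are $B^-$ and $U^-$. For $\beta\in\Phi^+$, let $U_\beta$ be the root subgroup and $(e_\beta,h_\beta,e_{-\beta})$ an $\mathfrak{sl}_2$-triple. Put
\[
\Inv(w)=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}=\{\beta\in\Phi^+\mid s_\beta w<w\}.
\]

\begin{lemma}\label{lem:pair}
Let $G$ be simply laced and $\beta\in\Inv(w)$. If $\ell(s_\beta w)<\ell(w)-1$, then $\beta=\gamma+\delta$ for some $\gamma,\delta\in\Inv(w)$.
\end{lemma}
\begin{proof}
The positive roots $\alpha$ with $s_\beta\alpha>0$ are permuted by $s_\beta$, so they contribute equally to $\Inv(w)$ and $\Inv(s_\beta w)$. The other positive roots are $\beta$ and the members of pairs $\{\gamma,\delta\}$ with $\gamma+\delta=\beta$. For such a pair, $\gamma\in\Inv(s_\beta w)$ if and only if $\delta\notin\Inv(w)$. At least one member lies in $\Inv(w)$, since $\beta$ does. If exactly one does, the pair contributes $1$ to both lengths. If this happens for every pair, then $\ell(s_\beta w)=\ell(w)-1$.
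\end{proof}

Let $C_w=BwB/B$, and let $\partial S_w=S_w\setminus C_w$ with its reduced structure. The variety $S_w$ is normal and Cohen--Macaulay, and its canonical sheaf is locally isomorphic to the ideal sheaf of $\partial S_w$ \cite[Theorem~4.2]{R87}. We also use the standard decompositions of an affine chart \cite[Lemma~A.4]{KL79}:
\begin{equation}\label{eq:chart}
vU^-B/B\ \cong\ (U\cap vU^-v^{-1})\times (U^-vB/B)\ \cong\ (U^-\cap vU^-v^{-1})\times C_v .
\end{equation}

For $v\in\mathfrak S_n$, put $v[p,q]=\#\{i\le p\mid v(i)>q\}$. Then $v'\le v$ if and only if $v'[p,q]\le v[p,q]$ for all $p,q$ \cite[Theorem~2.1.5]{BB05}. With $d_j(v)=v[j,j]$, the Diaconis--Graham inequality \cite{DG77} reads
\begin{equation}\label{eq:DG}
\ell(v)\le\sum_i|v(i)-i|=2\sum_j d_j(v).
\end{equation}

\subsection{Type and multiplicity}\label{sub:type}
We refer to \cite[Chapters~3 and~4]{BH93} for the following facts. Let $(R,\fm)$ be a Cohen--Macaulay local ring with infinite residue field and a canonical module $\omega$. Its type is $\dim\omega/\fm\omega$, and $R$ is Gorenstein exactly when the type is $1$. The type is unchanged by completion, extension of the ground field and smooth morphisms. On Cohen--Macaulay varieties it is upper semicontinuous, and it is multiplicative under products.

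The multiplicity $e(R)$ is the least colength of a parameter ideal. The type is the dimension of the socle of the quotient by any parameter ideal, so $\type(R)\le e(R)$. The multiplicity of $R$ is at least that of any irreducible component. If $g,g'\in\fm$ are nonzerodivisors, then
\[
e(R)\le e(R/g),\qquad e(R/gg')=e(R/g)+e(R/g').
\]

\subsection{Fixing the first flag}
Let
\[
Y=\{(gB,\psi)\in G/B\times\fb\mid\psi\in\Ad(g)\fb\},
\]
with the scheme structure given locally by these $|\Phi^+|$ equations. The part $Y_w^\circ$ lying over $C_w$ is a vector bundle. It is parametrized by
\begin{equation}\label{eq:param}
(U\cap wU^-w^{-1})\times\ft\times(\fn\cap\Ad(w)\fn)\xrightarrow{\ \sim\ }Y_w^\circ,\qquad
(g,t,\nu)\mapsto(gwB,\Ad(g)(t+\nu)).
\end{equation}
Thus the closures $Y_w$ of the $Y_w^\circ$ are the components of $Y$, and all have dimension $\dim\fb$. Since $X_w=G\times^BY_w$, the variety $Y_w$ is normal and Cohen--Macaulay, and we may replace $X_w$ by $Y_w$ throughout. We again write $x_u$ for $(uB,0)\in Y$. The class of $\psi$ in $\fb/\fn=\ft$ defines a morphism $t:Y\to\ft$, by which we regard roots as functions on $Y$.

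\section{The canonical sheaf}\label{sec:canonical}

\subsection{Boundary divisors}
For $\beta\in\Inv(w)$, let $D_\beta$ be the closure of $\{y\in Y^\circ_{s_\beta w}\mid\beta(y)=0\}$. For $t_0\in\ker\beta$ and $\xi\in\CC$, define the curve
\begin{equation}\label{eq:curve}
\gamma_\beta(z)=\Big(\exp(ze_{-\beta})\,s_\beta wB,\ \ t_0-\tfrac12\xi z\,h_\beta+\xi e_\beta\Big),\qquad z\in\CC.
\end{equation}
A calculation in $\mathfrak{sl}_2$ shows that $\Ad(\exp(-ze_{-\beta}))$ carries the second entry into $\ft+\CC e_\beta\subseteq\Ad(s_\beta w)\fb$. Hence $\gamma_\beta(z)\in Y$. For $z\neq0$ it lies in $Y_w^\circ$.

\begin{lemma}\label{lem:divisors}
The irreducible divisors of $Y_w$ contained in $Y_w\setminus Y_w^\circ$ are the $D_\beta$ with $\beta\in\Inv(w)$. The function $\beta$ vanishes to order one along $D_\beta$. The order of a nonzero rational function along $D_\beta$ equals its order at $z=0$ on the curve $b\gamma_\beta(z)$, for general $b\in B$, $t_0$ and $\xi$.
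\end{lemma}
\begin{proof}
On $Y_w^\circ$, and therefore on $Y_w$, the class of $\Ad(g^{-1})\psi$ in $\ft$ is $w^{-1}t$. So on $Y_w\cap Y_{w'}^\circ$ the value of $t$ is fixed by $ww'^{-1}$, as observed in \cite[\S2.3]{BHS19}. By \eqref{eq:param}, this intersection can be a divisor only if $ww'^{-1}$ is a reflection $s_\beta$. In that case $\beta\in\Inv(w)$ and the intersection lies in $D_\beta$.

Conversely, let $w'=s_\beta w<w$. A general point of $D_\beta$ is $B$-conjugate to $(w'B,t_0+\nu)$, where $\nu\in\fn\cap\Ad(w')\fn$ and $\pm\beta$ are the only roots vanishing on $t_0$. The semisimple part of $t_0+\nu$ is conjugate to $t_0$ under $B\cap w'Bw'^{-1}$. After this conjugation the nilpotent part commutes with $t_0$, so it is a multiple of $e_\beta$. Thus the points $b\gamma_\beta(0)$ are dense in $D_\beta$, and $D_\beta\subseteq Y_w$.

Since $Y_w$ is normal, it is smooth at a general point of $D_\beta$. We have $\beta(b\gamma_\beta(z))=-\xi z$. Hence $\beta$ is a local equation of $D_\beta$ at such a point, and the curve is transversal to $D_\beta$. This proves the remaining assertions.
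\end{proof}

\begin{proposition}\label{prop:canonical}
The canonical sheaf of $Y_w$ is isomorphic to the ideal sheaf $\mathcal I_w$ of the reduced divisor $\bigcup_{\beta\in\Inv(w)}D_\beta$.
\end{proposition}
\begin{proof}
The projection $\pi:Y_w\to\fb$ is birational, because a regular semisimple element of $\fb$ lies in exactly one Borel subalgebra in each relative position to $\fb$. Let $\Omega$ be the pullback of a constant volume form on $\fb$.

We compute the Jacobian of $\pi$ in the coordinates \eqref{eq:param}. By equivariance we may take $g=1$. The Jacobian is then the determinant of $\eta\mapsto[\eta,t+\nu]$, as a map
\[
\bigoplus_{\beta\in\Inv(w)}\CC e_\beta\longrightarrow\fb/(\fb\cap\Ad(w)\fb).
\]
This map is triangular with respect to height, with diagonal entries $-\beta(t)$. Therefore $\Omega/\prod_{\beta\in\Inv(w)}\beta$ has no zeros or poles on $Y_w^\circ$.

The elements $\Ad(b)(t_0+\xi e_\beta)$ are dense in the hyperplane $\{\beta=0\}$ of $\fb$, by the Jordan decomposition argument above. So $D_\beta$ dominates a divisor of $\fb$, and the birational morphism $\pi$ is an isomorphism at its generic point. Hence $\Omega$ has order zero along $D_\beta$, as does every positive root other than $\beta$. By Lemma~\ref{lem:divisors}, the divisor of $\Omega/\prod\beta$ is $-\sum D_\beta$. The claim follows because $Y_w$ is normal.
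\end{proof}

\subsection{Gorenstein points}
We first compute how the curves \eqref{eq:curve} meet the boundary of the Schubert variety.

\begin{lemma}\label{lem:order}
Let $G$ be simply laced, let $\beta\in\Inv(w)$, and put $w'=s_\beta w$. Suppose that $\partial S_w$ has a local equation $F$ at $w'B$. Then $F(\exp(ze_{-\beta})w'B)$ has a simple zero at $z=0$ if and only if $\ell(w')=\ell(w)-1$.
\end{lemma}
\begin{proof}
Suppose that $\ell(w')=\ell(w)-1$. By \eqref{eq:chart}, a neighborhood of $w'B$ in $S_w$ is the product of $C_{w'}$ with the irreducible curve $S_w\cap U^-w'B/B$. This curve must be the line $\{\exp(ze_{-\beta})w'B\}$, and $\partial S_w$ is given by $z=0$. So the zero is simple.

Otherwise, Lemma~\ref{lem:pair} gives $\gamma,\delta\in\Inv(w)$ with $\gamma+\delta=\beta$. Let $G'$ be the subgroup of type $A_2$ generated by the root subgroups for $\pm\gamma,\pm\delta$. The roots $w'^{-1}\gamma=-w^{-1}\delta$ and $w'^{-1}\delta=-w^{-1}\gamma$ are positive. Hence the orbit $G'w'B$ is the flag variety of $G'$, with base point $w'B$. Its open Schubert cell passes through $wB$ and lies in $C_w$, so the orbit lies in $S_w$.

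The two Schubert divisors of this orbit lie in $S_{s_\gamma w}$ and $S_{s_\delta w}$, hence in $\partial S_w$, and both contain $w'B$. So the restriction of $F$ to this smooth threefold vanishes to order at least two at $w'B$. The curve lies in the threefold, so the zero is not simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
Choose an affine neighborhood $O$ of $uB$ in $S_w$. Let $A$ be the coordinate ring of its preimage in $Y_w$, and let $I\subseteq A$ be the ideal given by $\mathcal I_w$. Scaling $\psi$ makes $A$ and $I$ graded, with $A_0=\CC[O]$. The divisor $D_\beta$ maps onto $S_{s_\beta w}$ and contains the zero section over it. Therefore $I_0$ is the ideal of $\partial S_w$, and $x_u\in D_\beta$ if and only if $u\le s_\beta w$.

The fibre of $I$ at $x_u$ is a graded vector space. Its degree zero part is the fibre of $I_0$ at $uB$, which is nonzero. By Proposition~\ref{prop:canonical}, $Y_w$ is thus Gorenstein at $x_u$ if and only if $I_0$ has a local generator $F$ at $uB$ which also generates $I$ at $x_u$. The existence of a local generator of $I_0$ is condition (1).

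Assume that $F$ exists. Near $x_u$ it has no zeros on $Y_w^\circ$. By normality, it generates $I$ at $x_u$ exactly when it has order one along each $D_\beta$ with $u\le s_\beta w$. The locus where $\partial S_w$ is Cartier is open and $B$-stable, so it contains these points $s_\beta wB$. Since $\partial S_w$ is $B$-stable, Lemma~\ref{lem:divisors} shows that the order of $F$ along $D_\beta$ is the order considered in Lemma~\ref{lem:order}. That lemma gives condition (2).
\end{proof}

\begin{ex}
All Schubert varieties for $\GL_4$ are Gorenstein \cite{WY06}. The permutation $3412$ has four inversions and covers four elements. So $X_{3412}$ is Gorenstein at every $x_u$, although $S_{3412}$ is singular. The permutation $4231$ has five inversions and covers four elements, and the remaining reflection takes it to $1234$. So $X_{4231}$ is Gorenstein at $x_u$ if and only if $u\ne1234$.
\end{ex}

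\section{The Cohen--Macaulay type}\label{sec:type}

\subsection{An upper bound}
We bound the multiplicity of the whole scheme $Y$. The one-step degeneration below is in the spirit of Knutson's degenerations of Schubert patches \cite{K08}.

\begin{lemma}\label{lem:step}
If $s=s_\alpha$ is a simple reflection and $su>u$, then $e(Y,x_u)\le3\,e(Y,x_{su})$.
\end{lemma}
\begin{proof}
Let $P$ be the minimal parabolic subgroup attached to $\alpha$, with Lie algebra $\fp$. It acts on the scheme
\[
Y'=\{(gB,\psi)\in G/B\times\fp\mid\psi\in\Ad(g)\fb\}.
\]
Write $\psi_{\alpha}$ and $\psi_{-\alpha}$ for the coefficients of $e_\alpha$ and $e_{-\alpha}$ in $\psi$, and $\alpha(\psi)$ for the value of $\alpha$ on its $\ft$-component. Then $Y$ is defined in $Y'$ by $\psi_{-\alpha}=0$. In $G/B\times\fp$, it has codimension $|\Phi^+|+1$ and is locally defined by that many equations. So along $Y$, the scheme $Y'$ is Cohen--Macaulay and $\psi_{-\alpha}$ is a nonzerodivisor.

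Since $(su)^{-1}\alpha<0$, the chart $suU^-B/B$ is the product of $U_\alpha$ with a subvariety through $suB$. Let $\Sigma$ be the part of $Y'$ over this subvariety. Then $(z,\sigma)\mapsto\exp(ze_\alpha)\sigma$ identifies $\mathbb A^1\times\Sigma$ with a neighborhood of $x_{su}$ in $Y'$. The function $\psi_{-\alpha}$ is $U_\alpha$-invariant. So near $x_{su}$ we have $Y=\mathbb A^1\times\Sigma_0$, where $\Sigma_0\subseteq\Sigma$ is defined by $\psi_{-\alpha}=0$.

A representative of $s$ in $P$ identifies the germ of $Y$ at $x_u$ with the germ at $x_{su}$ of the hypersurface $\psi_\alpha=0$ in $Y'$. On $\mathbb A^1\times\Sigma$ this hypersurface is $H_1=0$, where
\[
H_\epsilon=z^2\psi_{-\alpha}+\epsilon z\,\alpha(\psi)-\epsilon^2\psi_\alpha
\]
and $\psi$ now denotes the coordinate on $\Sigma$. Let $R$ be the local ring of $\mathbb A^1\times\Sigma$ at $x_{su}$. Rescaling $z$ shows that $R/H_\epsilon\cong R/H_1$ for $\epsilon\neq0$.

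Choose a parameter ideal of $R/H_0$ of colength $e(R/H_0)$ and lift its generators to $R$. By semicontinuity of colength, they generate a parameter ideal of no larger colength in $R/H_\epsilon$ for general $\epsilon$. Hence
\[
e(Y,x_u)\le e(R/H_0)=2e(\Sigma,x_{su})+e(\Sigma_0,x_{su})\le3e(\Sigma_0,x_{su})=3e(Y,x_{su}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(1)]
The scheme $Y$ is smooth at $x_{w_0}$. Lemma~\ref{lem:step} and descending induction on $\ell(u)$ give
\[
\type(Y_w,x_u)\le e(Y_w,x_u)\le e(Y,x_u)\le3^{\ell(w_0)-\ell(u)}.\qedhere
\]
\end{proof}

\subsection{Spectral projectors}
From now on $G=\GL_n$ and $B$ is upper triangular. Let $Z$ be the translate of $Y_{w_0}$ by $w_0$. It consists of pairs $(hB,\psi)$ with $\psi$ lower triangular, and it is stable under $B^-$. The point $x_u$ becomes $(vB,0)$ with $v=w_0u$. We write
\[
\tau(v)=\type(Z,(vB,0)),\qquad\text{so that }\tau_n=\tau(w_0).
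\]
If $v\le v'$, then $(v'B,0)$ lies in the closure of the $B^-$-orbit of $(vB,0)$. Hence
\begin{equation}\label{eq:monotone}
v\le v'\quad\Longrightarrow\quad\tau(v)\le\tau(v').
\end{equation}

Let $f_j(h)$ be the leading principal $j\times j$ minor of $h$, and put $f=f_1\cdots f_{n-1}$. The open part of $Z$ is $\{f\ne0\}$. There we can write $h=Lb$ with $L\in U^-$ and $b\in B$, and $\psi=L\diag(t_1,\dots,t_n)L^{-1}$ with arbitrary $t_i$. Put $c_j=t_j-t_{j+1}$ for $j<n$, and $c_n=t_n$. Then
\begin{equation}\label{eq:psi}
\psi=\sum_{j=1}^nc_j\Pi_j,\qquad
\Pi_j=L\begin{pmatrix}I_j&0\\0&0\end{pmatrix}L^{-1}=\begin{pmatrix}I_j&0\\h''(h')^{-1}&0\end{pmatrix}.
\end{equation}
Here $h'$ is the leading $j\times j$ block of $h$ and $h''$ is the block below it. In particular $f_j\Pi_j$ is polynomial in $h$. Differentiating $h=Lb$ gives
\begin{equation}\label{eq:dlog}
d\log f_j=\tr(\Pi_j\,dh\,h^{-1}).
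\end{equation}

Fix a reduced word $v=s_{i_1}\cdots s_{i_\ell}$. Let $B_i(z)$ be the identity matrix with the block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in rows and columns $i,i+1$. The matrices $h(z)=B_{i_1}(z_1)\cdots B_{i_\ell}(z_\ell)$ parametrize $C_v$, and $h(0)B=vB$. Let $A_v$ be the subring of $\CC(z_1,\dots,z_\ell)[c_1,\dots,c_{n-1}]$ generated by the $z_i$, the $c_j$, and the elements
\[
\xi_i=\sum_{j<n}c_j\,\frac{\partial}{\partial z_i}\log f_j(h(z)).
\]

\begin{lemma}\label{lem:product}
Near $(vB,0)$, the variety $Z$ is the product of $\Spec A_v$ with an affine space, and $(vB,0)$ is the origin. Suppose that $v$ is the product, in either order, of
\[
v'\in\langle s_1,\dots,s_j\rangle=\mathfrak S_{j+1}\quad\text{and}\quad v''\in\langle s_{j+1},\dots,s_{n-1}\rangle\cong\mathfrak S_{n-j}.
\]
Then $A_v\cong A_{v'}\otimes A_{v''}$ for the concatenated reduced word, and $\tau(v)=\tau(v')\tau(v'')$.
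\end{lemma}
\begin{proof}
By \eqref{eq:chart}, the matrices $\sigma=g\,h(z)$ with $g\in U^-\cap vU^-v^{-1}$ form a section over a chart $O$ of $G/B$. To $\psi\in\Ad(\sigma)\fb$ attach the covector $\tr(\psi\,d\sigma\,\sigma^{-1})$ and the diagonal of $\sigma^{-1}\psi\sigma$. The trace form pairs $\fn$ perfectly with $\fg/\fb$, so this is an isomorphism of the vector bundle with fibres $\Ad(\sigma)\fb$ onto $T^*O\times\ft$.

By \eqref{eq:psi} and \eqref{eq:dlog}, the open part of $Z$ becomes the set of pairs $(\sum_jc_j\,d\log f_j(\sigma),\,t)$. We have $f_j(\sigma)=f_j(h(z))$ and $f_n(\sigma)=1$. Taking the closure proves the first assertion, with $g$ and $c_n$ as the free coordinates.

In the second situation, $h(z)$ is the product of a matrix in $\SL_{j+1}$ on the first $j+1$ coordinates and a matrix in $\SL_{n-j}$ on the last $n-j$ coordinates. For $k\le j$, the minor $f_k(h(z))$ equals that of the first matrix. For $k>j$, it equals that of the second. So the generators of $A_v$ split into those of $A_{v'}$ and those of $A_{v''}$, in disjoint sets of variables.
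\end{proof}

Let $\widehat Z$ be the preimage of $Z$ in $\GL_n\times\fg$. It is smooth over $Z$ and affine, and its coordinate ring $A$ is generated over $\CC[\GL_n]$ by the entries of $\psi$. Let $I\subseteq A$ be the ideal of the preimage of the boundary divisors. This preimage is the zero set of $f$, so $I=\sqrt{fA}$. Put
\[
J=f^{-1}I,\qquad a_j=c_j/f_j,\qquad C=\CC[\GL_n][a_1,\dots,a_n].
\]
The ring $C$ is a polynomial ring over $\CC[\GL_n]$, and it contains $A$ by \eqref{eq:psi}. By Proposition~\ref{prop:canonical}, $\tau(v)=\dim J/\fm J$, where $\fm$ is the maximal ideal of $(h,0)$ for any $h\in vB$. Finally, define the truncations
\[
\Psi_i=\sum_{j<i}c_j\Pi_j=L\diag(t_1-t_i,\dots,t_{i-1}-t_i,0,\dots,0)L^{-1}.
\]

\begin{proposition}\label{prop:minors}
We have $J\subseteq C\cap f^{-1}A$. If $m_i$ is any minor of $\Psi_i$ for each $i$, where the empty minor $1$ is allowed, then $m_1m_2\cdots m_n\in J$.
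\end{proposition}
\begin{proof}
The minors $f_1,\dots,f_{n-1}$ are pairwise non-associate primes of the factorial ring $C$. Hence $I\subseteq\sqrt{fC}=fC$, which gives the first assertion.

The boundary divisors of $Z$ are indexed by the transpositions $(p\ q)$ with $p<q$. By Lemma~\ref{lem:divisors}, orders along such a divisor can be computed on $B^-$-translates of a curve of the following form. The matrix $h$ is the identity with the block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in rows and columns $p,q$. The $t_i$ are regular in $z$, and $t_p-t_q$ is a multiple of $z$. Translation by $B^-$ rescales $f$ and conjugates each $\Psi_i$ by a constant matrix.

On this curve $f_j=z$ for $p\le j<q$, and $f_j=1$ otherwise. So $f$ has order $q-p$. Also $L=1+z^{-1}E_{qp}$, where $E_{qp}$ is a matrix unit. Writing $\Psi_i=L\diag(\delta_1,\dots,\delta_n)L^{-1}$, we get
\[
\Psi_i=\diag(\delta_1,\dots,\delta_n)+z^{-1}(\delta_p-\delta_q)E_{qp}.
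\]
The difference $\delta_p-\delta_q$ is zero if $i\le p$, and is $t_p-t_q$ if $i\ge q$. In these cases $\Psi_i$ is regular at $z=0$. If $p<i<q$, it has at most a simple pole, with residue of rank at most one. Every minor of a conjugate of $\Psi_i$ then has at most a simple pole.

Thus $fm_1\cdots m_n$ has order at least $(q-p)-(q-p-1)=1$ along the divisor. It is regular where $f\neq0$, so it lies in $I$ by normality.
\end{proof}

\subsection{The very critical point}
For $1\le k\le n/2$, put $m=n-2k$ and
\[
h_k=\begin{pmatrix}0&0&I_k\\0&I_m&0\\I_k&0&0\end{pmatrix}.
\]
Let $\fm_k\subseteq A$ be the maximal ideal of $(h_k,0)$. By \eqref{eq:monotone}, $\tau_n\ge\dim J/\fm_kJ$.

\begin{lemma}\label{lem:hook}
We have $\dim J/\fm_1J\ge2^{n-2}$.
\end{lemma}
\begin{proof}
At $h=h_1$ we have $f_j\Pi_j=E_{n1}$ for $1\le j<n$. Let
\[
\chi:C\to\CC[a_1,\dots,a_{n-1}]/(a_1+\dots+a_{n-1})
\]
be the homomorphism given by $h\mapsto h_1$ and $a_n\mapsto0$. Then $\chi(\psi)=0$, so $\chi(\fm_1J)=0$. The $(n,1)$ entry of $\Psi_i$ maps to $a_1+\dots+a_{i-1}$. For $2\le i\le n-1$ these images are algebraically independent. The $2^{n-2}$ squarefree products of these entries lie in $J$ by Proposition~\ref{prop:minors}, and they are linearly independent modulo $\fm_1J$.
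\end{proof}

For larger $k$ we replace $\chi$ by a family of points of $\widehat Z$. On this family, $n-2k$ of the matrices $\Psi_i$ contain the same generic $k\times k$ block, while the poles of $J$ are bounded in terms of $k$ alone.

\begin{proposition}\label{prop:big}
If $1\le k\le n/4$, then
\[
\dim J/\fm_kJ\ \ge\ (k^2+1)^{-4}\binom{3k^2}{k^2}^{-2}\ \prod_{i,j=1}^k\frac{m+i+j-1}{i+j-1}.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1: the family.} Let $M$ be a $k\times k$ matrix of indeterminates and $\mathbb K=\CC(M)$. Take four more variables $\lambda,\mu,\lambda',\mu'$, and put $\theta=\lambda\mu$ and $\theta'=\lambda'\mu'$. Since $m\ge2k$, we can form the $k\times m$ and $m\times k$ matrices
\[
x=\begin{pmatrix}\lambda'I_k&0&\lambda I_k\end{pmatrix},\qquad
y=\begin{pmatrix}-\mu'I_k\\0\\ \mu I_k\end{pmatrix},\qquad\text{with } xy=(\theta-\theta')I_k.
\]
Let
\[
h=\begin{pmatrix}\theta M^{-1}&M^{-1}x&I_k\\y&I_m&0\\I_k&0&0\end{pmatrix},\qquad
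t=(\underbrace{\theta,\dots,\theta}_{k},\underbrace{0,\dots,0}_{m},\underbrace{\theta',\dots,\theta'}_{k}).
\]
Then $\det h=\pm1$, and the lower right block of $h^{-1}$ is $-\theta'M^{-1}$. Schur complements give the minors $f_j(h)$ for $k\le j\le n-k$, and Jacobi's complementary minor formula gives them for $j\ge n-k$. Up to factors in $\mathbb K^\times$, we find for $0\le i\le k$ that
\[
f_i=\theta^i,\quad f_{k+i}=\theta^{k-i}(\theta+\theta')^i,\quad
f_{m+i}=\theta'^{\,i}(\theta+\theta')^{k-i},\quad f_{n-i}=\theta'^{\,i},
\]
and that $f_j=(\theta+\theta')^k$ for $2k\le j\le m$. Hence, for some $N\ge0$,
\begin{equation}\label{eq:ffamily}
f(h)\in\mathbb K^\times\cdot(\theta\theta')^{k^2}(\theta+\theta')^N.
\end{equation}

The only nonzero $c_j$ are $c_k=\theta$, $c_{n-k}=-\theta'$ and $c_n=\theta'$. So each $a_j$ is zero or a Laurent monomial with coefficient in $\mathbb K$. Substitution therefore defines a homomorphism
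\[
\varphi:C\to\mathbb K[\lambda^{\pm1},\mu^{\pm1},\lambda'^{\pm1},\mu'^{\pm1}].
\]
From \eqref{eq:psi},
\begin{equation}\label{eq:projectors}
\theta\,\Pi_k=\begin{pmatrix}\theta I_k&0&0\\yM&0&0\\M&0&0\end{pmatrix},\qquad
\theta'(1-\Pi_{n-k})=\begin{pmatrix}0&0&0\\0&0&0\\-M&x&\theta'I_k\end{pmatrix}.
\end{equation}
The matrix $\varphi(\psi)$ is the sum of these two, and the blocks $\pm M$ cancel. Thus $\varphi(h)$ and $\varphi(\psi)$ are polynomial in the four variables, with constant terms $h_k$ and $0$.

\textbf{Step 2: the image of the local ring.} Let $V_{d,e}\subseteq\mathbb K$ be the $\CC$-span of the products of at most $d$ entries of $M^{-1}$ and at most $e$ entries of $M$. Let $\mathcal R\subseteq\mathbb K[[\lambda,\mu,\lambda',\mu']]$ consist of the series in which the coefficient of $\lambda^i\mu^j\lambda'^{\,i'}\mu'^{\,j'}$ lies in $V_{i+i',\,j+j'}$, for all $i,j,i',j'$. This is a local ring with residue field $\CC$.

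The entries of $\varphi(h)$ and $\varphi(\psi)$ lie in $\mathcal R$, so $\varphi(A)\subseteq\mathcal R$. The constant term of $\varphi(g)$ is $g(h_k,0)$. Hence $\varphi$ extends to a homomorphism $A_{\fm_k}\to\mathcal R$.

\textbf{Step 3: the poles of $J$.} Let $F\in J$. By Proposition~\ref{prop:minors}, $\varphi(F)$ is a Laurent polynomial and $\varphi(f)\varphi(F)$ is a polynomial. The factor $\theta+\theta'$ in \eqref{eq:ffamily} is prime to all four variables. It follows that $(\theta\theta')^{k^2}\varphi(F)$ is a polynomial.

\textbf{Step 4: counting constant terms.} Let $r=\dim J/\fm_kJ$, and choose $F_1,\dots,F_r\in J$ generating $J_{\fm_k}$. Write $F\in J$ as $\sum_i g_iF_i$ with $g_i\in A_{\fm_k}$. Denote by $[\zeta]$ the coefficient of a Laurent monomial $\zeta$. By Step~3,
\[
[1]\varphi(F)=\sum_{i=1}^r\ \sum_{\zeta\,\mid\,(\theta\theta')^{k^2}}[\zeta]\varphi(g_i)\cdot[\zeta^{-1}]\varphi(F_i).
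\]
There are $(k^2+1)^4$ monomials $\zeta$ in the inner sum. By Step~2, each $[\zeta]\varphi(g_i)$ lies in $V_{2k^2,2k^2}$, which has dimension at most $\binom{3k^2}{k^2}^2$. The elements $[\zeta^{-1}]\varphi(F_i)$ do not depend on $F$. So the constant terms of the elements of $\varphi(J)$ span a $\CC$-vector space of dimension at most
\[
r\,(k^2+1)^4\binom{3k^2}{k^2}^2.
\]

On the other hand, $\varphi(\Psi_i)=\theta\,\Pi_k$ for each of the $m$ indices $k<i\le n-k$. By \eqref{eq:projectors}, this matrix contains $M$ as a block. Proposition~\ref{prop:minors} now shows that $\varphi(J)$ contains every product of $m$ minors of $M$, of any sizes from $0$ to $k$. These products span the dehomogenized degree $m$ part of the Pl\"ucker coordinate ring of $\mathrm{Gr}(k,2k)$. By Weyl's dimension formula, this space has dimension $\prod_{i,j=1}^k\frac{m+i+j-1}{i+j-1}$. Comparing the two counts proves the proposition.
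\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(2)]
The first bound is Lemma~\ref{lem:hook}. In Proposition~\ref{prop:big}, each of the $k^2$ factors of the product is at least $1+m/2k=n/2k$. Also $\binom{3k^2}{k^2}\le(27/4)^{k^2}$. This gives the second bound.

For $n\ge183$, take $k=\lfloor n/183\rfloor$ to obtain $\tau_n\ge2^{k^2}/(k^2+1)^4$. Combining this with the first bound, we find an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:c0}
\tau_n\ge2^{c_0n^2}\qquad\text{for all }n\ge3.
\end{equation}
Part (1) gives $\tau_n\le3^{n(n-1)/2}$, so $\tau_n=2^{\Theta(n^2)}$.
\end{proof}

\subsection{Arbitrary permutations}
A \emph{window} is a set $E\subseteq\{1,\dots,n\}$ of consecutive integers. Let $w_E\in\mathfrak S_n$ reverse $E$ and fix everything else.

\begin{lemma}\label{lem:windows}
Let $v\in\mathfrak S_n$.
\begin{enumerate}
\item If $e\ge1$ and $d_j(v)\ge2e-1$, then $w_E\le v$ for $E=\{j-e+1,\dots,j+e\}$.
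\item If $E_1,\dots,E_r$ are disjoint windows and $w_{E_i}\le v$ for all $i$, then $\tau(v)\ge\prod_i\tau_{|E_i|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a_+=\max(a,0)$. Every permutation satisfies $v[p,q]\ge(p-q)_+$, with equality if it preserves $\{1,\dots,p\}$ or $\{1,\dots,q\}$.

(1) The window fits in $\{1,\dots,n\}$ because $e\le d_j(v)\le\min(j,n-j)$. It suffices to compare $w_E[p,q]$ and $v[p,q]$ when $a=j-p$ and $b=q-j$ have absolute value at most $e-1$. Then $w_E[p,q]=e-\max(a,b)$, while $v[p,q]\ge d_j(v)-a_+-b_+$. Since $a_++b_+-\max(a,b)\le e-1$, we get $w_E[p,q]\le v[p,q]$.

(2) Let $v'=\prod_iw_{E_i}$. If $p,p+1,q,q+1$ all lie in one window $E_i$, then $v'[p,q]=w_{E_i}[p,q]$. Otherwise $v'[p,q]=(p-q)_+$. Hence $v'\le v$, and the claim follows from \eqref{eq:monotone} and Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a product of groups, the type is multiplicative and $\kappa$ is additive. So we may take $G=\GL_n$. We prove by induction on $n$ that
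\[
2^{c\kappa(v)}\le\tau(v)\le81^{\kappa(v)}\qquad\text{with }c=c_0/6,
\]
and that $A_v$ is a polynomial ring when $\kappa(v)=0$. Together these imply the last assertion of the theorem. For $n\le2$ we have $\kappa(v)=0$, and $A_v$ is $\CC$, $\CC[c_1]$ or $\CC[z_1,c_1/z_1]$. Let $n\ge3$ and fix a reduced word of $v$.

\textbf{Case 1:} $s_js_{j+1}s_j\not\le v$ for some $1\le j\le n-2$. By the subword property, all letters $s_j$ in the word precede all letters $s_{j+1}$, or the reverse. Commutation moves then factor $v$ as in Lemma~\ref{lem:product}, with both factors in smaller symmetric groups. Since $\kappa(v)=\kappa(v')+\kappa(v'')$, the induction hypothesis applies.

\textbf{Case 2:} $s_js_{j+1}s_j\le v$ for all $1\le j\le n-2$. Then $\supp(v)=n-1$, and one of any two adjacent generators occurs at least twice in the word. So
\[
\kappa(v)\ge\lfloor(n-1)/2\rfloor\ge(n-1)/3,\qquad \ell(v)=\kappa(v)+n-1\le4\kappa(v).
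\]
In particular $\kappa(v)>0$, and Theorem~\ref{thm:bounds}(1) gives $\tau(v)\le3^{\ell(v)}\le81^{\kappa(v)}$.

For the lower bound, choose for each $1\le j<n$ a window $E_j\ni j$ with
\[
w_{E_j}\le v\qquad\text{and}\qquad|E_j|\ge\max(3,d_j(v)).
\]
If $d_j(v)\le2$, a window of size $3$ exists by the assumption of this case. Otherwise use Lemma~\ref{lem:windows}(1) with $e=\lceil d_j(v)/2\rceil$.

Go through these windows in order of decreasing size, and keep each one that is disjoint from those already kept. Let $\mathcal E$ be the family kept. Every $E_j$ meets some $E\in\mathcal E$ with $|E|\ge|E_j|$. For a given $E$, this can happen for at most $3|E|$ indices $j$. By \eqref{eq:DG},
\[
\kappa(v)\le\ell(v)\le2\sum_j|E_j|\le6\sum_{E\in\mathcal E}|E|^2.
\]
Lemma~\ref{lem:windows}(2) and \eqref{eq:c0} now give $\tau(v)\ge\prod_{E\in\mathcal E}2^{c_0|E|^2}\ge2^{c\kappa(v)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
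The varieties $X_w$ for $G=\GL_n^d$ are defined over $\mathbb Q$. Type and smoothness are unchanged by extension of the ground field, by completion, and by adjoining power series variables. So \eqref{eq:model} gives $\type(X_{\rm tri},x)=\type(X_w,x_{w_x})$, and one point is smooth if and only if the other is. The three statements follow from Theorems~\ref{thm:gorenstein}, \ref{thm:main} and~\ref{thm:bounds}, respectively.
\end{proof}

\end{document}
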